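\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, ytableau, hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}

\title[Asymptotics and hook numbers in restricted partitions]{Hardy--Ramanujan asymptotics and the distribution of hook numbers in restricted partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Hardy--Ramanujan formula for every class of partitions that is defined by periodic local conditions on the multiplicities, is closed under deleting a part size, and satisfies a gcd condition. The number of such partitions of $n$, weighted if desired by their numbers of hooks of given lengths, is asymptotic to $Cn^{-\theta}(\log n)^{\ell}e^{2\sqrt{An}}$. No product formula or modularity is required, and we show that $\theta$ can be irrational and that $\ell$ can be positive. For a large family of classes we deduce joint central and local limit theorems and sharp large deviation estimates for hook numbers. In particular, we determine the distribution of hook numbers in partitions into odd parts and into distinct parts, and we find the asymptotic probability that a random pair of such partitions violates the bias proved by Craig, Dawsey, and Han.
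\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A {\it partition} $\lambda$ is a finite multiset of positive integers, called its {\it parts}. We write $f_j=f_j(\lambda)$ for the multiplicity of $j$, with $f_j=0$ for $j\le 0$, and we call $|\lambda|=\sum_j jf_j$ the {\it size} of $\lambda$. For a class $\cC$ of partitions, $\cC(n)$ is the set of its members of size $n$, and $p_{\cC}(n):=|\cC(n)|$. Hardy and Ramanujan \cite{HR} found the asymptotic number of all partitions of $n$, and Meinardus \cite{M} extended their formula to a wide range of classes whose generating functions are infinite products. We refer to \cite{Andrews} for background.

The {\it hook number} of a cell in the Ferrers diagram of $\lambda$ is one more than the number of cells directly to its right or directly below it; see Figure \ref{fig}. Let $\nu_h(\lambda)$ be the number of cells with hook number $h$.

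\begin{figure}[ht]
\centering
\begin{ytableau} 7&5&3&2&1 \\ 3&1 \\ 1 \end{ytableau}
\caption{{\small The partition $(5,2,1)$ has $\nu_1=3$, $\nu_2=1$, and $\nu_3=2$.}}
\label{fig}
\end{figure}

For unrestricted partitions, Han's extension \cite{H} of the Nekrasov--Okounkov formula \cite{NO} gives an infinite product that tracks $\nu_h$. Griffin, Ono, and Tsai \cite{GOT} used it to prove that $\nu_h$ is asymptotically normal. Explicit generating functions have since given the same result for self-conjugate partitions \cite{COS}, and for doubled distinct partitions and shifted hooks \cite{CKKY}.

No such formula is known for the class $\cO$ of partitions into odd parts or the class $\cD$ of partitions into distinct parts. Craig, Dawsey, and Han \cite{CDH} were nevertheless able to compute first moments. Settling a conjecture from \cite{BBCFW}, they proved that
\begin{equation}\label{bias}
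\lim_{n\to\infty}\ \sum_{\lambda\in\cO(n)}\nu_h(\lambda)\Big/\sum_{\lambda\in\cD(n)}\nu_h(\lambda)>1\qquad(h\ge2).
\end{equation}
First moments in further classes are treated in \cite{BDG,Cos,DKKY,Kim}. The paper \cite{CDH} closes by asking for the probabilistic theory of hooks in restricted classes, in the spirit of \cite{GOT}. More broadly, it asks how statistics behave on general subfamilies of partitions.

The difficulty is that, once product formulas are lost, even $p_{\cC}(n)$ has been understood only one family at a time. A well-known example is the class of partitions without {\it $k$-sequences}, that is, with no $k$ consecutive integers among the parts. Holroyd, Liggett, and Romik \cite{HLR} found the exponential growth rate, and Bringmann and Mahlburg \cite{BM} bounded the polynomial factor. Kane and Rhoades \cite{KR} then proved the asymptotic formula conjectured by Andrews \cite{A}. See \cite{BMM,BMN} for related results.

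In this paper we treat all such classes at once. Fix integers $m,r,K\ge1$ and $j_0\ge0$. Two multiplicities are {\it equivalent} if they are equal, or if both are at least $K$ and they are congruent modulo $K$. A {\it local rule} is a sequence $(\xi_j)_{j\ge1}$ of integer-valued functions of $r+1$ multiplicities, depending only on their equivalence classes, such that $\xi_j(0,\dots,0)=0$ for all $j$ and $\xi_{j+m}=\xi_j$ for $j>j_0$. A {\it local statistic} is a function
\[
\lambda\longmapsto\sum_{j\ge1}\xi_j(f_{j-r},\dots,f_j).
\]
Hook counts are local statistics, with $m=1$ and $r=K=j_0=h$. Indeed, sorting cells by the length $j$ of their row and the number $a$ of cells to their right gives
\[
\nu_h(\lambda)=\sum_{j\ge1}\#\{(a,i):0\le a<j,\ 0\le i<f_j,\ a+i+1+f_{j-1}+\dots+f_{j-a}=h\}.
\]
We call $\cC$ a {\it local class} if the following hold.
\begin{itemize}
\item[(C1)] For some local rule $(\xi_j)$, we have $\lambda\in\cC$ if and only if $\xi_j(f_{j-r},\dots,f_j)=0$ for all $j$.
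\item[(C2)] Deleting all copies of one part from a member of $\cC$ gives a member of $\cC$.
\item[(C3)] For every $J$, the sizes of the members of $\cC$ with all parts greater than $J$ have greatest common divisor $1$.
\end{itemize}
Condition (C3) is only a normalization; see Remark \ref{gcd}. Up to this condition, local classes include all of Andrews' linked partition ideals \cite[Chapter 8]{Andrews}. They also include the classes on both sides of the identities of Euler, Rogers--Ramanujan, Gordon, and Schur, and partitions without $k$-sequences.

For a vector $X=(X_1,\dots,X_d)$ of local statistics and $u\in\R^d$, put
\[
p_{\cC}(n;u):=\sum_{\lambda\in\cC(n)}e^{u\cdot X(\lambda)}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $\cC$ be a local class, $X$ a vector of local statistics, and $u\in\R^d$. There are real numbers $A>0$, $C>0$, and $\theta$, and an integer $\ell\ge0$, such that
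\begin{equation}\label{HRformula}
p_{\cC}(n;u)\sim C\,n^{-\theta}(\log n)^{\ell}\,e^{2\sqrt{An}}
\end{equation}
as $n\to\infty$. We have $A=\int_0^\infty\log\rho(s)\,ds$, where $\rho(s)$ is the Perron root of the explicit matrix $M(s,0)$ of Section \ref{GF}.
\end{theorem}

For partitions into parts from prescribed residue classes, $\theta$ is rational and $\ell=0$. Both properties fail in general, already for $u=0$.

\begin{theorem}\label{examples}
The following hold for suitable positive constants $C$, $C'$, and $A'$.
\begin{itemize}
\item[(1)] Let $\mathcal A$ consist of the partitions such that, whenever an odd number $j$ is a part, neither $j+1$ nor $j+2$ is a part. Then
\[
p_{\mathcal A}(n)\sim C\,n^{-(35+\sqrt5)/40}\,e^{\pi\sqrt{7n/15}}.
\]
\item[(2)] Let $\mathcal B$ consist of the partitions such that, whenever $4j+1$ or $4j+2$ is a part, none of $4j+3$, $4j+4$, $4j+7$, $4j+8$ is a part. Then
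\[
p_{\mathcal B}(n)\sim C'\,n^{-7/8}(\log n)\,e^{2\sqrt{A'n}}.
\]
\end{itemize}
\end{theorem}

Both effects come from the small parts. In a large random member of $\cC$, as many small parts as the rules allow have very high multiplicity, and there may be several competing ways to arrange this. If these optimal arrangements can be joined to one another without loss, we say that $(\cC,X)$ has {\it one phase}; the precise definition is in Section \ref{GF}. This holds for every $X$ if the multiplicities in $\cC$ are bounded, or if $\cC$ restricts each multiplicity separately. It also holds for hook counts in partitions without $k$-sequences. We call $X$ {\it nondegenerate} if, for every $J$, the vectors $(|\lambda|,X(\lambda))$ of the members of $\cC$ with all parts greater than $J$ generate the group $\Z^{1+d}$.

\begin{theorem}\label{distribution}
Suppose that $(\cC,X)$ has one phase. Then $\ell=0$, the functions $F(u):=2\sqrt{A(u)}$ and $\theta(u)$ are real analytic, $C(u)$ is continuous, and \eqref{HRformula} holds locally uniformly in $u$. Moreover:
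\begin{itemize}
\item[(1)] For $\lambda$ uniform in $\cC(n)$, the vector $n^{-1/4}(X(\lambda)-\sqrt n\,\nabla F(0))$ converges, in distribution and with all moments, to the centered Gaussian whose covariance is the Hessian $F''(0)$.
\item[(2)] If $X$ is nondegenerate, then $F''(u)$ is positive definite. Writing $\mathcal N_u$ for the centered Gaussian density with covariance $F''(u)$, we have
\[
\#\{\lambda\in\cC(n):X(\lambda)=k\}=\frac{C(u)\,e^{F(u)\sqrt n-u\cdot k}}{n^{\theta(u)+d/4}}\left(\mathcal N_u\Big(\frac{k-\sqrt n\,\nabla F(u)}{n^{1/4}}\Big)+o(1)\right),
\]
uniformly in $k\in\Z^d$ and locally uniformly in $u$.
\end{itemize}
\end{theorem}

With $u=0$, part (2) is a local limit theorem. With $u$ chosen so that $\nabla F(u)=k/\sqrt n$, it is an asymptotic formula for exponentially rare values of $X$. For the two classes of \cite{CDH} we obtain the following.

\begin{theorem}\label{euler}
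\leavevmode
\begin{itemize}
\item[(1)] Let $\cC$ be $\cO$ or $\cD$, and let $X=(\nu_1,\dots,\nu_d)$ for any $d\ge1$. Then all conclusions of Theorem \ref{distribution} hold, with $\theta(u)=3/4$. In particular, the hook counts are jointly asymptotically normal with nonsingular covariance.
\item[(2)] Let $h\ge2$, and choose $\lambda\in\cO(n)$ and $\lambda'\in\cD(n)$ independently and uniformly. There are constants $C_h,c_h>0$ such that
\[
\mathbb P\big(\nu_h(\lambda)\le\nu_h(\lambda')\big)\sim C_h\,n^{-1/4}e^{-c_h\sqrt n}.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The closest earlier work is \cite{KR}. The idea of writing a generating function as a product of slowly varying matrices and following the leading eigenvector is taken from there. Kane and Rhoades treat the small parts by a computation special to $k$-sequences, which also gives them $C$ in closed form. We do not obtain a closed form for $C$. Our main new step is a treatment of the small parts for arbitrary rules. We recover coefficients through a local limit theorem, as in \cite{BD,Fr}. The statistic $\nu_1$ counts part sizes, and its normality in $\cO$ and $\cD$ is classical; see \cite{EL,Hw}.
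\end{remark}

The paper is organized as follows. Section \ref{GF} expresses the generating function as a product of nearly stochastic matrices. Section \ref{prelim} collects facts about asymptotic expansions and Markov chains. Section \ref{asymG}, the heart of the paper, finds the behavior of the generating function on the real axis. Section \ref{coeffs} proves Theorems \ref{main} and \ref{distribution}, and Section \ref{evaluating} proves Theorems \ref{examples} and \ref{euler}. Section \ref{final} contains further remarks and questions.

\section{Generating Functions}\label{GF}

Fix $\cC$, $X$, and $u$. Parameters $m,r,K,j_0$ stay valid if $m$ and $K$ are replaced by multiples and $r$ and $j_0$ are increased, so we may use the same parameters for $\cC$ and $X$. We study
\[
G(t)=G(t,u):=\sum_{\lambda\in\cC}e^{u\cdot X(\lambda)-t|\lambda|},\qquad 0<t\le1.
\]
In proofs, $c$ and $C$ denote positive constants that may change from line to line, and $\one$ is a column of ones.

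\subsection{The transfer matrix}

We call the equivalence classes of multiplicities {\it letters}, and represent them by $0,\dots,2K-1$. The letters $k\ge K$ are {\it large}. The sum of $e^{-fx}$ over the multiplicities $f$ in the letter $k$ is
\[
g_k(x):=\begin{cases}e^{-kx}&\text{if }k<K,\\ e^{-kx}/(1-e^{-Kx})&\text{if }k\ge K.\end{cases}
\]
If all parts of a partition exceed $j_0$, then adding $m$ to each part changes neither $X$ nor membership in $\cC$. We call this operation {\it translation}.

For $j\ge0$, {\it block} $j$ is the set $\{mj+1,\dots,mj+m\}$. Fix $j_1\ge1$ with $mj_1\ge j_0+r$. A {\it state} is an $r$-tuple of letters that occurs as $(f_{mj-r+1},\dots,f_{mj})$ for some member of $\cC$ and some $j\ge j_1$. Let $o$ be the zero state.

We form a directed graph $\Gamma$ on the states. An edge $e$ from $a$ to $b$ is a choice of letters $k_1,\dots,k_m$ for a block $j\ge j_1$ which, when preceded by $a$, satisfies the $m$ conditions in (C1) indexed by that block and leaves $b$ as the last $r$ letters. By periodicity this notion does not depend on $j$. Let $X(e)$ be the contribution of the same $m$ indices to $X$, and let $L(e)$ be the number of large letters among the $k_i$. Define
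\[
M(s,t)_{ab}:=\sum_{e:a\to b}e^{u\cdot X(e)}\prod_{i=1}^m g_{k_i}(ms+it).
\]
Reading a partition one block at a time gives
\begin{equation}\label{product}
G(t)=\lim_{J\to\infty}\iota(t)\,M(j_1t,t)\,M((j_1+1)t,t)\cdots M(Jt,t)\,\mathbf e_o.
\end{equation}
Here $\mathbf e_o$ is the coordinate column of $o$, and $\iota(t)_a$ is the total weight of the admissible fillings of the blocks $j<j_1$ that end in the state $a$. The row $\iota(t)$ is nonnegative, nonzero, and meromorphic at $t=0$.

\begin{lemma}\label{primitive}
The matrix $M(s,0)$ is primitive for $0<s<\infty$. The limit $M(\infty,t)$ does not depend on $t$. Its $r$th power has positive entries in column $o$, with $(o,o)$ entry $1$, and vanishes elsewhere.
\end{lemma}

\begin{proof}
Let $a$ be a state. By (C2) and translation, $\cC$ contains a partition whose multiplicities spell $a$ at the end of a distant block and vanish elsewhere. Its walk goes from $o$ to $a$, and then returns to $o$ in at most $r$ edges whose letters are all zero. The zero edge at $o$ is a loop of weight $1$. Finally, only zero edges contribute to $M(\infty,t)$.
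\end{proof}

Let $\rho(s)$ be the Perron root of $M(s,0)$, and let $\psi(s)$ be its right eigenvector with $\psi_o=1$. By Lemma \ref{primitive}, these are positive, analytic, algebraic functions of $e^{-ms}\in[0,1)$, and $\rho(\infty)=1$. By (C3) there is a nonzero edge, so $\rho(s)>1$ for $s<\infty$. By Puiseux's theorem there is an $N\ge1$ such that, with $\sigma:=s^{1/N}$,
\begin{equation}\label{puiseux}
\rho(s)=s^{-\mu}\widetilde\rho(\sigma),\qquad\psi_a(s)=s^{-\tau_a}\widetilde\psi_a(\sigma),
\end{equation}
where $\mu,\tau_a\in\frac1N\Z$ and $\widetilde\rho,\widetilde\psi_a$ are analytic and positive at $\sigma=0$. In particular,
\[
A:=\int_0^\infty\log\rho(s)\,ds
\]
is finite and positive. Now define
\[
T(s,\varepsilon)_{ab}:=\frac{M(s,\varepsilon s)_{ab}\,\psi_b((1+\varepsilon)s)}{\rho(s)\,\psi_a(s)},\qquad P(s):=T(s,0),\qquad B(s):=\partial_\varepsilon T(s,0).
\]
The matrix $P(s)$ is stochastic. Put $T_j:=T(jt,1/j)$ and
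\[
y_J:=\iota(t)\diag(\psi(j_1t))\,T_{j_1}\cdots T_{J-1},\qquad\varphi_J:=\lim_{J'\to\infty}T_J\cdots T_{J'}\one.
\]
For some rational $\omega_0$, the row $t^{-\omega_0}y_{j_1}$ is a power series in $t^{1/N}$ with nonzero constant term.

\begin{proposition}\label{factor}
The following are true.
\begin{itemize}
\item[(1)] The matrix $T$ is analytic in $(\sigma,\varepsilon)$ near $\{0\}\times[0,1]$. For $s,\varepsilon\in[0,1]$ we have $e^{-C\varepsilon}P(s)\le T(s,\varepsilon)\le e^{C\varepsilon}P(s)$ entrywise.
\item[(2)] For $0\le\varepsilon\le\min(1,1/s)$ we have $T=P+\varepsilon B+O(\varepsilon^2e^{-s/2})$. Both $B(s)$ and $sB'(s)$ are $O(e^{-s/2})$.
\item[(3)] For every $J\ge j_1$ we have $G(t)=y_J\varphi_J\prod_{j\ge j_1}\rho(jt)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{puiseux}, the contribution of an edge $e:a\to b$ to $T_{ab}$ is $s^{\mu+\tau_a-\tau_b-L(e)}$ times a positive analytic function of $(\sigma,\varepsilon)\in[0,1]^2$. The exponent is nonnegative because $P$ is stochastic. This proves (1), and also (2) for $s\le1$. For $s\ge1$, the matrix $T$ is analytic in $(e^{-ms},\varepsilon s)$ and does not depend on the second variable when the first vanishes. This gives the rest of (2).

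By (2), $T_j\one=\one+O(e^{-jt/2})$, so the limit $\varphi_J$ exists. Since $P(\infty)^r\mathbf e_o=\one$, the limit is unchanged if $\one$ is replaced by $\mathbf e_o$. Now (3) follows from \eqref{product} by telescoping.
\end{proof}

\subsection{Phases}

A cycle of $\Gamma$ is {\it critical} if the mean of $L$ over its edges is as large as possible. We say that $(\cC,X)$ has {\it one phase} if, for some valid choice of parameters, the union of the critical cycles is connected. In that case we always use such parameters.

If multiplicities are bounded, we take $K$ above the bound, and every cycle is critical. If $\cC$ restricts each multiplicity separately, the critical cycles are those with a large letter wherever one is allowed. For partitions without $k$-sequences and $m=1$, they are those in which runs of $k-1$ large letters alternate with single zeros. In each case any two critical patterns can be concatenated, so there is one phase.

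\begin{lemma}\label{onephase}
Suppose there is one phase. Then $N$, $\mu$, $\tau_a$, and $\omega_0$ do not depend on $u$, the functions $\widetilde\rho$ and $\widetilde\psi_a$ are analytic in $(\sigma,u)$, and $1$ is a simple eigenvalue of $P(0)$. Moreover, $\mu$ is the mean of $L$ on a critical cycle.
\end{lemma}

\begin{proof}
For the moment, define $\mu$ to be this mean. Fix a state $a_*$ on a critical cycle, and define $\tau_a$ as the maximum of $\sum(L(e)-\mu)$ over walks from $a$ to $a_*$. Then $L(e)-\mu+\tau_b\le\tau_a$ for each edge $e:a\to b$. Call $e$ {\it tight} if equality holds. By telescoping, a cycle is critical exactly when all of its edges are tight, and every state has a tight walk to $a_*$.

Let $N$ be the denominator of $\mu$. The matrix $(s^{\mu+\tau_a-\tau_b}M(s,0)_{ab})$ is analytic in $(\sigma,u)$, and at $\sigma=0$ exactly the tight edges contribute to it. The graph of tight edges has just one strongly connected component containing a cycle, and every state leads to that component. Hence at $\sigma=0$ the spectral radius is a simple positive eigenvalue with a positive right eigenvector. Both continue analytically in $(\sigma,u)$, and by positivity they are the Perron data for small $\sigma>0$. After subtracting $\tau_o$ from every $\tau_a$, we obtain \eqref{puiseux} and all of the assertions.
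\end{proof}

\section{Preliminaries}\label{prelim}

\subsection{Asymptotic expansions}

A {\it log-polynomial} is a finite linear combination of products of real powers of the variables and nonnegative integer powers of their logarithms. A function of a real or integer variable $v$ {\it has an expansion} at $\infty$ if, for every $R$, it equals a log-polynomial plus $O(v^{-R})$. Expansions at $0$ are defined in the same way with $O(v^R)$. These terms apply entrywise to vectors and matrices.

Let $\cG$ be the set of smooth functions on $(0,\infty)$ which, together with all of their derivatives, have expansions at $0$ and at $\infty$. For $g\in\cG$ put
\[
\deg g:=\inf\{a\ge0:g(v)=O((v+1/v)^a)\},\qquad Dg:=vg'(v).
\]
Integration shows that the expansions of $Dg$ are obtained termwise. Since the exponents are real, the leading terms determine the growth, and so $\deg Dg\le\deg g$.

The next two lemmas belong to the classical theory of linear systems (see \cite{W}). We include proofs because we need real exponents and control of degrees. A matrix is {\it stable} if its eigenvalues have negative real parts. Blocks of matrices are allowed to be empty.

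\begin{lemma}\label{ode}
Let $\alpha>0$ and $Q=\diag(Q',0)$ with $Q'$ stable. Suppose that the matrix $B_0$ and its lower right block $B_1$ are diagonalizable over $\R$. If $f\in\cG$ and
\[
Dg=g(B_0+v^\alpha Q)+f,
\]
then $g\in\cG$ and $\deg g\le\max(\deg f,C)$, where $C$ depends only on $B_0$ and $Q$.
\end{lemma}

\begin{proof}
Choose an inner product with $\langle xQ,x\rangle\le0$ for all $x$. Then the homogeneous equation propagates from $v$ to $v'\ge v$ with norm at most $(v'/v)^C$. On $(0,1]$ its coefficients are bounded, so the same estimate holds from $v'$ back to $v$. Variation of constants gives the asserted growth bound.

Write $g=(z,x)$ according to the blocks of $Q$. Suppose that $g$ is a log-polynomial plus $O(v^a)$ at $\infty$, as is true for large $a$. Then $Dz-v^\alpha zQ'=p+O(v^a)$ for a log-polynomial $p$. Iterating $z\mapsto v^{-\alpha}(Dz-p)Q'^{-1}$ gives log-polynomials that solve $Dz-v^\alpha zQ'=p$ to any order. Since $Q'$ is stable, it follows that $z$ is a log-polynomial plus $O(v^{a-\alpha})$. The same is then true of $Dx-xB_1$. Diagonalizing $B_1$ and integrating, we find that $x$ is a log-polynomial plus $O(v^{a-\alpha/2})$. Thus $a$ can be lowered indefinitely.

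At $0$, the integration step applies directly to $Dg-gB_0=f+v^\alpha gQ$ and gains a factor $v^{\alpha/2}$ each time. The equation then gives expansions for all derivatives of $g$.
\end{proof}

\begin{lemma}\label{difference}
Let $W(\varepsilon)$ be analytic on $[0,1]$, with $W(0)=\diag(P',I)$ for a matrix $P'$ of spectral radius less than $1$. Suppose that the lower right block $B_1$ of $W'(0)$ is diagonalizable over $\R$. If $g_{j+1}=g_jW(1/j)+f_j$ and $f$ has an expansion at $\infty$, then so does $g$. If $f_j=O(j^a)$ with $a\ge C$, then $g_j=O(j^{a+1})$, where $C$ depends only on $W$.
\end{lemma}

\begin{proof}
In a suitable norm $\|W(1/j)\|\le1+C/j$, which gives the growth bound. Suppose that $g=(z,x)$ is a log-polynomial plus $O(j^a)$. Then $z_{j+1}-z_jP'$ is a log-polynomial plus $O(j^{a-1})$. Since $I-P'$ is invertible and the powers of $P'$ decay exponentially, the same is true of $z_j$, as in the previous proof. Hence $x_{j+1}-x_j(1+1/j)^{B_1}$ is a log-polynomial plus $O(j^{a-2})$. We diagonalize $B_1$ and sum the increments of $x_jj^{-B_1}$ by the Euler--Maclaurin formula. This shows that $x_j$ is a log-polynomial plus $O(j^{a-1/2})$, and we may repeat the argument.
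\end{proof}

The following observation removes the effect of rounding.

\begin{lemma}\label{interpolation}
Let $p(j,t)$ be a log-polynomial, let $\kappa,R>0$, and put $J=\lceil t^{-\kappa}\rceil$. There are a fixed $n$ and bounded weights $w_0(t),\dots,w_n(t)$ with sum $1$ such that, as $t\to0$,
\[
p(t^{-\kappa},t)=\sum_{i=0}^nw_i(t)\,p(J+i,t)+O(t^R).
\]
\end{lemma}

\begin{proof}
Use Lagrange interpolation at $J,\dots,J+n$. The error is controlled by $\partial_j^{n+1}p=O(t^{n\kappa-C})$, where $C$ does not depend on $n$.
\end{proof}

\subsection{Time scales of Markov chains}

Part (1) of the next lemma is Kato's reduction process \cite[Chapter II]{Kato}, in the form used for Markov processes in \cite{CWSC}. Part (2) will exclude oscillating factors from \eqref{HRformula}.

\begin{lemma}\label{scales}
Let $P(s)$ be stochastic for small $s\ge0$ and analytic in $\sigma=s^{1/N}$. Suppose that $1$ is the only eigenvalue of $P(0)$ of modulus one. Then there are exponents $0=\gamma_0<\gamma_1<\dots<\gamma_q$ in $\frac1N\Z$ and a real matrix $S(s)$, analytic in $\sigma$ and invertible at $0$, such that
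\[
S^{-1}PS=\diag(P_0,P_1,\dots,P_q,I)
\]
and the following hold.
\begin{itemize}
\item[(1)] The matrix $P_0(0)$ has spectral radius less than $1$, and $P_i=I+s^{\gamma_i}(Q_i+O(\sigma))$ with $Q_i$ stable for $i\ge1$. Consequently, in suitable fixed norms, $\|P_i(s)\|\le1-cs^{\gamma_i}$ for $0\le i\le q$ and small $s$.
\item[(2)] Let $B$ be a real matrix with $|B|\le CP(0)$ entrywise, and let $0\le i\le q$. Deleting the block rows and columns $0,\dots,i$ from $S(0)^{-1}BS(0)$ leaves a matrix that is diagonalizable over $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Riesz projections block diagonalize an analytic matrix analytically, according to any splitting of its spectrum at $\sigma=0$. The eigenvalue $1$ of the stochastic matrix $P(0)$ is semisimple. We may therefore split off $P_0$, leaving a block $I+O(\sigma)$.

Suppose that $P_0,\dots,P_i$ have been split off and that the remaining block is not identically $I$. It then equals $I+s^\gamma(Q+O(\sigma))$ with $Q\ne0$ and $\gamma>\gamma_i$. For each $x>0$, as $s\to0$,
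\[
P(s)^{\lfloor xs^{-\gamma}\rfloor}\longrightarrow S(0)\diag(0,e^{xQ})S(0)^{-1},
\]
so the right side is stochastic. Thus $e^{xQ}$ is bounded for $x>0$, and its eigenvalues of modulus one are roots of unity for every $x$. It follows that the nonzero eigenvalues of $Q$ have negative real parts, and that $0$ is semisimple if it occurs. We split $Q+O(\sigma)$ accordingly. This produces a nonempty block $P_{i+1}$ and leaves a smaller block $I+o(s^\gamma)$, so the process terminates. The norm bounds follow from an inner product with $\langle xQ_i,x\rangle\le-c|x|^2$.

For (2), choose $\gamma$ slightly larger than $\gamma_i$. Then $P(s)^{\lfloor s^{-\gamma}\rfloor}$ tends to the projection $\Pi=S(0)\diag(0,I)S(0)^{-1}$ onto the blocks that are kept. Hence $\Pi$ is a stochastic idempotent with $\Pi P(0)=\Pi$. We may write $\Pi=\sum_k h_k\varpi_k$, where $k$ runs over the recurrent classes of $\Pi$, the rows $\varpi_k$ are their stationary laws, and the columns $h_k$ are the absorption probabilities. These vectors are nonnegative, and $\varpi_kh_l=\delta_{kl}$. The matrix in (2) is similar to $(\varpi_kBh_l)_{k,l}$. This last matrix is diagonal, because
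\[
|\varpi_kBh_l|\le C\varpi_kP(0)h_l=C\varpi_kh_l=C\delta_{kl}.\qedhere
\]
\end{proof}

\section{Asymptotics for $G(t)$}\label{asymG}

We estimate the three factors in Proposition \ref{factor} (3) as $t\to0$. Throughout this section $s=jt$.

\subsection{Large parts}

\begin{proposition}\label{EM}
We have $\prod_{j\ge j_1}\rho(jt)\sim c\,t^{\mu(j_1-1/2)}e^{A/t}$.
\end{proposition}

\begin{proof}
The function $\chi(s):=\log\rho(s)+\mu\log(1-e^{-s})$ is continuous at $0$ and decays exponentially, and $\chi'(s)=O(s^{1/N-1}e^{-s/2})$. Euler--Maclaurin summation gives
\[
\sum_{j\ge1}\chi(jt)=\frac1t\int_0^\infty\chi(x)\,dx-\frac{\chi(0)}2+\int_0^\infty\chi'(x)\left(\{x/t\}-\tfrac12\right)dx.
\]
The last integral tends to $0$ by the Riemann--Lebesgue lemma. We combine this with the classical formula $\prod_{j\ge1}(1-e^{-jt})^{-1}\sim\sqrt{t/2\pi}\,e^{\pi^2/(6t)}$ and remove the first $j_1-1$ factors.
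\end{proof}

Let $\varpi(s)$ be the stationary law of $P(s)$. It is bounded and depends rationally on the entries of $P(s)$, so it is analytic in $\sigma$ at $0$. Put
\[
\beta(s):=\varpi(s)B(s)\one,\qquad E(s):=\exp\int_s^\infty\beta(x)\,\frac{dx}x.
\]
Then $E(s)\sim c\,s^{-\beta(0)}$ as $s\to0$. The matrix $(I-P+\one\varpi)^{-1}$ exists for $0<s\le\infty$ and is meromorphic in $\sigma$ at $0$. Fix $\gamma_*\ge0$ such that it is $O(s^{-\gamma_*})$ as $s\to0$.

\begin{proposition}\label{outer}
If $Jt\le1$ and $J(Jt)^{\gamma_*}$ exceeds a suitable constant, then
\[
\varphi_J=E(Jt)\left(\one+O\big(J^{-1}(Jt)^{-\gamma_*}\big)\right).
\]
\end{proposition}

\begin{proof}
Let $w:=(I-P+\one\varpi)^{-1}(B\one-\beta\one)$, so that $w=Pw+B\one-\beta\one$. Both $w$ and $sw'$ are $O(s^{-\gamma_*})$ on $(0,\infty)$. Put $\varphi_j^*:=E(s)(\one+w(s)/j)$. By Proposition \ref{factor} (2), for $j\ge J$,
\begin{align*}
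T_j\varphi^*_{j+1}&=E(s)\left(\one+\frac{Pw+B\one-\beta\one}j+O(j^{-2}s^{-\gamma_*})\right)\\
&=\varphi_j^*+O\big(E(s)j^{-2}s^{-\gamma_*}\big).
\end{align*}
Every entry of $\varphi_j^*$ is comparable to $E(s)$. Hence $T_j\varphi^*_{j+1}$ lies entrywise between the two vectors $(1\pm Cj^{-2}s^{-\gamma_*})\varphi_j^*$. Since the matrices $T_j$ are nonnegative, these inequalities can be iterated. Finally, $\varphi_j^*\to\one$ as $j\to\infty$, and $\sum_{j\ge J}j^{-2}s^{-\gamma_*}\ll J^{-1}(Jt)^{-\gamma_*}$.
\end{proof}

These two estimates suffice when there is one phase.

\begin{theorem}\label{Gone}
Suppose there is one phase. Locally uniformly in $u$, we have
\[
G(t,u)\sim c(u)\,t^{\omega(u)}e^{A(u)/t},\qquad\omega=\mu\left(j_1-\tfrac12\right)+\omega_0-\beta(0).
\]
The functions $A$ and $\omega$ are real analytic, and $c$ is positive and continuous.
\end{theorem}

\begin{proof}
By Lemma \ref{onephase}, we may take $\gamma_*=0$, the functions $A$ and $\beta(0)$ are analytic in $u$, and the preceding estimates are locally uniform in $u$. For fixed $J$, Proposition \ref{factor} (1) shows that $t^{-\omega_0}y_J\one$ has a positive limit as $t\to0$. Thus, for large fixed $J$,
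\[
t^{\beta(0)-\omega_0}y_J\varphi_J=(c_J(u)+o(1))(1+O(1/J)),
\]
with $c_J$ positive and continuous. The left side does not depend on $J$. Its logarithm is therefore locally uniformly Cauchy as $t\to0$, and the limit is continuous. Now apply Propositions \ref{factor} (3) and \ref{EM}.
\end{proof}

\subsection{Small parts}

We now treat the general case, with $u$ fixed.

\begin{theorem}\label{Ggeneral}
There are $c>0$, $\omega\in\R$, and an integer $\ell\ge0$ such that
\[
G(t)\sim c\,t^\omega\big(\log(1/t)\big)^\ell e^{A/t}.
\]
\end{theorem}

Proposition \ref{outer} now applies only when $J$ is at least a certain power of $1/t$. We must follow $y_j$ up to that point, and its behavior changes whenever $js^{\gamma_i}$ passes through $1$. We do this by matching asymptotic expansions. The expansions are taken to all orders, because a term that is negligible on one scale may dominate on the next.

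Replacing $m$ by $km$ replaces $P(s)$ by $P(ks)^k$ and preserves $A$. We may therefore assume that $1$ is the only eigenvalue of $P(0)$ of modulus one. Take $S$ from Lemma \ref{scales} and put $\hat y_j:=y_jS(jt)$. For small $s$ we have
\begin{equation}\label{hat}
\hat y_{j+1}=\hat y_j\widehat T_j,\qquad\widehat T_j=\diag(P_0(s),\dots,P_q(s),I)+\frac1j\widehat B(\sigma,1/j).
\end{equation}
Here $\widehat B$ is analytic near $\{0\}\times[0,1]$, and $\widehat B(0,0)=S(0)^{-1}B(0)S(0)$. By Proposition \ref{factor} (1), Lemma \ref{scales} (2) applies to $B(0)$. By Lemma \ref{scales} (1),
\begin{equation}\label{stability}
\|\widehat T_i\cdots\widehat T_{j-1}\|\ll(j/i)^C\qquad(j_1\le i\le j\le c/t).
\end{equation}
Call $\kappa\in(0,1)$ {\it good} if for every $R$ there is a log-polynomial $p$ such that $\hat y_j=p(j,t)+O(t^R)$ for all integers $j\in[t^{-\kappa},2t^{-\kappa}]$.

\begin{lemma}\label{start}
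Every $\kappa\in(0,\frac1{2N})$ is good.
\end{lemma}

\begin{proof}
Write $\widehat T_j=\sum_{i\ge0}(jt)^{i/N}W_i(1/j)$ and $\hat y_{j_1}=t^{\omega_0}\sum_{i\ge0}t^{i/N}g^{(i)}_{j_1}$. Define sequences $g^{(i)}$ by
\[
g^{(i)}_{j+1}=g^{(i)}_jW_0(1/j)+\sum_{l=1}^ij^{l/N}g^{(i-l)}_jW_l(1/j).
\]
Lemma \ref{difference} applies to $W_0$. By induction, each $g^{(i)}$ has an expansion at $\infty$ and is $O(j^{C+2i})$, with $C$ independent of $i$. The sum $t^{\omega_0}\sum_{i<n}t^{i/N}g^{(i)}_j$ satisfies \eqref{hat} and its initial condition with error $O(t^{\omega_0+n/N}j^{C+2n})$. By \eqref{stability}, it differs from $\hat y_j$ by $O(t^{n(1/N-2\kappa)-C})$ for $j\le2t^{-\kappa}$. Since $C$ does not depend on $n$, the result follows.
\end{proof}

\begin{lemma}\label{step}
For every $\kappa\in(0,1)$ there is a $\delta>0$ with the following property. If some point of $(\kappa-\delta,\kappa)$ is good, then every point of $(\kappa,\kappa+\delta)$ is good.
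\end{lemma}

\begin{proof}
Put $v:=jt^\kappa$ and $\gamma:=\kappa/(1-\kappa)$, so that $D=j\partial_j$ and $js^\gamma=v^{1+\gamma}$. We work in the {\it window} $t^\delta\le v\le t^{-\delta}$, where $\delta<\min(\kappa,1-\kappa)$ will be taken small. The constants $C$ and $\eta$ below may depend on $\kappa$, but not on $\delta$ or on the precision $R$.

Call $P_i$ {\it fast} if $\gamma_i<\gamma$, and let $\gamma'$ be the largest such $\gamma_i$. The other diagonal blocks, including $I$, are {\it slow}. Write $\hat y=(z,x)$ for the fast and slow components, and write the first term of $\widehat T_j$ as $\diag(P_{\rm f},P_{\rm s})$. Since $\|P_{\rm f}\|\le1-cs^{\gamma'}$, the matrix $(I-P_{\rm f})^{-1}$ is $s^{-\gamma'}$ times a power series in $\sigma$. Also,
\[
j(P_{\rm s}-I)=v^{1+\gamma}Q+(\text{terms in }js^b\text{ with }b>\gamma),
\]
where $Q=\diag(Q_i,0)$ if $\gamma=\gamma_i$ for some $i$, and $Q=0$ otherwise. Let $B_0$ be the slow diagonal block of $\widehat B(0,0)$. By Lemma \ref{scales}, the matrices $B_0$ and $Q$ satisfy the hypotheses of Lemma \ref{ode}. Define the matrix $\Phi\in\cG$ by
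\[
D\Phi=\Phi(B_0+v^{1+\gamma}Q),\qquad\Phi(1)=I.
\]

\smallskip
\noindent{\it Step 1: approximate solutions.}
A {\it term} is a function $t^ag(v)$ with $g\in\cG$, and its {\it order} is $a-\delta\deg g$. A term of order greater than $R$ is $O(t^R)$ on the window. We consider formal sums of terms whose orders tend to infinity.

For integers $a\ge-1$ and for $b\in\frac1N\Z$ with $b\ge-\gamma'$, consider the monomial
\[
j^{-a}s^b=t^{\kappa a+(1-\kappa)b}\,v^{b-a},
\]
and call $\kappa a+(1-\kappa)b$ its {\it weight}. Only finitely many of these monomials have weight below any given bound. Hence the positive weights are at least $2\eta$ for some $\eta>0$. For a monomial of positive weight, $|b-a|$ is at most $C$ times the weight. So for small $\delta$, multiplication by such a monomial raises orders by at least half of its weight.

Call an operator {\it small} if it is a formal sum, over monomials of positive weight, of the monomial times a polynomial in $D$ with constant matrix coefficients. Small operators raise orders by at least $\eta$. By Taylor's formula, the forward difference in $j$ is formally $\Delta=\sum_{i\ge1}j^{-i}\binom Di$. The recurrence \eqref{hat} reads
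\[
z=\big(-\Delta z+j^{-1}(\hat y\widehat B)_{\rm f}\big)(I-P_{\rm f})^{-1},\qquad j\Delta x=jx(P_{\rm s}-I)+(\hat y\widehat B)_{\rm s}.
\]
The monomial $j^{-1}s^{-\gamma'}$ has positive weight, and so does $js^b$ for $b>\gamma$. Substituting the first equation into the second, we obtain the equivalent system
\[
z=\cK\hat y,\qquad Dx-x(B_0+v^{1+\gamma}Q)=\cK'\hat y,
\]
in which $\cK$ and $\cK'$ are small.

Let $\mathcal I$ send $f$ to the solution of $Dg-g(B_0+v^{1+\gamma}Q)=f$ with $g(1)=0$. By Lemma \ref{ode}, it maps terms to terms and lowers orders by at most $C\delta$. For small $\delta$, the operator $\Theta\hat y:=(\cK\hat y,\mathcal I\cK'\hat y)$ therefore raises orders by at least $\eta/2$. The rows of $\sum_{n\ge0}\Theta^n(0,\Phi)$ are then formal solutions of \eqref{hat}. For small $\delta$, all terms with $n\ge1$ have order at least $\eta/3$.

The formal operator $\hat y\mapsto\hat y+\Delta\hat y-\hat y\widehat T$ does not lower orders. On a finite sum of terms it agrees with the actual operator to all orders, by Taylor's theorem, because $1/j$ and $s$ are bounded by positive powers of $t$ on the window. Hence for each $R$ there is a finite sum of terms $\cY=(U,V)$ such that, on the window,
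\begin{equation}\label{approx}
\cY_{j+1}=\cY_j\widehat T_j+O(t^R),\qquad U=O(t^{\eta/4}),\qquad V=\Phi+O(t^{\eta/4}).
\end{equation}

\smallskip
\noindent{\it Step 2: comparison with the true solution.}
For $t^\delta\le v\le1$, both $\Phi$ and $\Phi^{-1}$ are $O(t^{-C\delta})$. For small $\delta$ we therefore have, in this range,
\begin{equation}\label{inverse}
(V-\Phi)\Phi^{-1}=O(t^{\eta/5}),\qquad V^{-1}=O(t^{-C\delta}),\qquad V^{-1}U=O(1).
\end{equation}
Put $k_j:=x_jV_j^{-1}$ and $d_j:=z_j-k_jU_j$, so that $\hat y_j=k_j\cY_j+(d_j,0)$. These vectors are $O(t^{-C})$ by \eqref{stability}. From \eqref{hat} and \eqref{approx} we get
\[
\hat y_{j+1}=k_j\cY_{j+1}+(d_jP_{\rm f},0)+O(|d_j|/j+t^{R-C}).
\]
By \eqref{inverse}, this gives $d_{j+1}=d_jP_{\rm f}+O(|d_j|/j+t^{R-C})$. Since $js^{\gamma'}\ge t^{-\eta}$ on the window,
\[
|d_{j+1}|\le(1-ct^{-\eta}/j)\,|d_j|+O(t^{R-C}).
\]
Consequently $d_j=O(t^{R-C})$ for $2t^\delta\le v\le1$.

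Let $\kappa_1\in(\kappa-\delta,\kappa)$ be good, and put $J=\lceil t^{-\kappa_1}\rceil$ and $k(t):=k_J$. By \eqref{stability} and \eqref{approx},
\begin{equation}\label{shadow}
\hat y_j=k(t)\cY_j+O(t^{R-C})\qquad\text{for all $j\ge J$ in the window.}
\end{equation}

\smallskip
\noindent{\it Step 3: matching.}
For $j\in[t^{-\kappa_1},2t^{-\kappa_1}]$, the variable $v$ is comparable to a positive power of $t$. The matrix $\Phi^{-1}$ has an expansion at $0$, by Cramer's rule and Liouville's formula for $\det\Phi$. By \eqref{inverse} and the geometric series, $V_j^{-1}$ is a log-polynomial in $(j,t)$ to any precision in this range. The same is true of $x_j$, because $\kappa_1$ is good. Thus \eqref{shadow} gives
\[
k(t)=x_jV_j^{-1}+O(t^{R-C})=p(j,t)+O(t^{R-C})
\]
for all integers $j$ in the range, where $p$ is a log-polynomial. Lemma \ref{interpolation} now yields $k(t)=p(t^{-\kappa_1},t)+O(t^{R-C})$.

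Finally, let $\kappa_2\in(\kappa,\kappa+\delta)$. For $j\in[t^{-\kappa_2},2t^{-\kappa_2}]$, the variable $v$ is comparable to a negative power of $t$. We insert the expansion of $\cY$ at $\infty$ into \eqref{shadow}, and find that $\hat y_j$ is a log-polynomial plus $O(t^{R-C})$. Since $R$ is arbitrary, $\kappa_2$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ggeneral}]
The interior of the set of good points is nonempty by Lemma \ref{start}, and its supremum is $1$ by Lemma \ref{step}. Choose a good $\kappa>\gamma_*/(1+\gamma_*)$, and let $J=\lceil t^{-\kappa}\rceil$. Since $y_J$ is nonnegative, Proposition \ref{outer} gives
\[
y_J\varphi_J\sim c\,t^{-(1-\kappa)\beta(0)}\,y_J\one.
\]
By Proposition \ref{factor} (1), we have $y_J\one\gg t^C$, and $y_{J+i}\one\sim y_J\one$ for each fixed $i$. Take $R>C$. Since $\kappa$ is good, $y_j\one=\hat y_jS(jt)^{-1}\one=p(j,t)+O(t^R)$ on $[t^{-\kappa},2t^{-\kappa}]$ for a log-polynomial $p$. Lemma \ref{interpolation} then shows that $y_J\one\sim p(t^{-\kappa},t)$. This is a nonzero log-polynomial in $t$, so it is asymptotic to its leading term. Propositions \ref{factor} (3) and \ref{EM} complete the proof.
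\end{proof}

\section{Asymptotics for $p_{\cC}(n;u)$}\label{coeffs}

Let $\mathbb P_t$ be the probability measure on $\cC$ that gives $\lambda$ the mass $e^{u\cdot X(\lambda)-t|\lambda|}/G(t,u)$, and let $\mathbb E_t$ be its expectation. The next lemma takes the place of the minor arc estimates usually drawn from modularity.

\begin{lemma}\label{minor}
Let $|x|\le\pi$ and $y\in[-\pi,\pi]^d$, and suppose that $y=0$ or that $X$ is nondegenerate. For small $t$, locally uniformly in $u$,
\[
\left|\mathbb E_t\,e^{i(x|\lambda|+y\cdot X)}\right|\le\exp\left(-\frac ct\Big(|y|^2+\min\big(1,x^2/t^2\big)\Big)\right).
\]
\end{lemma}

\begin{proof}
Fix $\lambda^*\in\cC$ with $l\ge1$ parts, all greater than $mj_1$. It determines a closed walk at $o$ that starts at block $j_1$ and has, say, $n_1$ edges. Choose $n_2$ so that any two states are joined by a walk with exactly $n_2$ edges, and put $n_3=n_1+2n_2$.

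Consider the product of $n_3$ consecutive matrices in \eqref{product}, starting at some $j\in[1/t,2/t]$. Its $(a,b)$ entry is $O(1)$, and is a sum of positive weights over fillings of these blocks. We single out two fillings, each of weight $\gg1$. Both go from $a$ to $o$ in the same $n_2$ steps, and both end with the same $n_2$ steps from $o$ to $b$. In between, one is zero and the other is a translate of $\lambda^*$. When the factor $e^{i(x|\lambda|+y\cdot X)}$ is inserted, their arguments differ by
\[
\chi_j=x|\lambda^*|+y\cdot X(\lambda^*)+xml\,(j+n_2-j_1).
\]
So the modulus of each entry is multiplied by at most $\exp(-c(1-\cos\chi_j))$.

We apply this to the disjoint stretches with $j$ in one residue class modulo $n_3$, and use the triangle inequality on all other factors. Taking the geometric mean over the residue classes, we bound the expectation by $\exp(-c\sum_{1/t\le j\le2/t}(1-\cos\chi_j))$.

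Let $\|\cdot\|$ denote the distance to $2\pi\Z$. For an interval $I\subset[0,3/t]$ of at least $1/(2t)$ integers, we have
\[
\sum_{j\in I}(1-\cos(a+bj))\gg\frac1t\Big(\|a\|^2+\min\big(1,\|b\|^2/t^2\big)\Big).
\]
Indeed, if $\|b\|\ge t/2$, then $|\sum_{j\in I}e^{ibj}|\le(1-c)|I|$. Otherwise, reduce $a$ and $b$ to $[-\pi,\pi]$ and sum the inequality $1-\cos(a+bj)\gg(a+bj)^2$.

If $X$ is nondegenerate, we now take a geometric mean over finitely many $\lambda^*$ whose vectors generate $\Z^{1+d}$. For these,
\[
\sum_{\lambda^*}\big\|x|\lambda^*|+y\cdot X(\lambda^*)\big\|^2\gg x^2+|y|^2.
\]
If $y=0$, the same inequality is available from (C3). Since $\|xml\|\ge|x|$ for small $x$, the lemma follows.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{main} and \ref{distribution}]
Put $t=\sqrt{A/n}$ and $V_0:=t^{3/2}(|\lambda|-n)$. By Theorem \ref{Ggeneral}, for each real $x$,
\[
\mathbb E_t\,e^{xV_0}=e^{-xA/\sqrt t}\,\frac{G(t-xt^{3/2})}{G(t)}\longrightarrow e^{Ax^2}.
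\]
Convergence of moment generating functions implies convergence in distribution, so $\mathbb E_te^{ixV_0}\to e^{-Ax^2}$. By Lemma \ref{minor}, $|\mathbb E_te^{ixV_0}|\le\exp(-c\min(x^2,1/t))$ for $|x|\le\pi t^{-3/2}$. In the integral below, the range $|x|>t^{-1/2}$ is therefore negligible, and dominated convergence applies to the rest. We obtain
\[
\mathbb P_t(|\lambda|=n)=\frac{t^{3/2}}{2\pi}\int_{|x|\le\pi t^{-3/2}}\mathbb E_t\,e^{ixV_0}\,dx\sim\frac{t^{3/2}}{\sqrt{4\pi A}}.
\]
Since $p_{\cC}(n;u)=e^{nt}G(t)\,\mathbb P_t(|\lambda|=n)$, this proves Theorem \ref{main}, with
\begin{equation}\label{theta}
\theta=\frac34+\frac\omega2.
\end{equation}

Now suppose there is one phase. By Theorem \ref{Gone}, the same argument applies along any convergent sequence $u=u_n$. Hence \eqref{HRformula} holds locally uniformly, with $\ell=0$ and the stated regularity. For each $y\in\R^d$ it gives
\[
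e^{-n^{1/4}y\cdot\nabla F(0)}\,\frac{p_{\cC}(n;n^{-1/4}y)}{p_{\cC}(n;0)}\longrightarrow\exp\left(\tfrac12\,y\cdot F''(0)y\right),
\]
which proves part (1).

For part (2), put $V_1:=t^{1/2}(X-\sqrt n\,\nabla F(u))$, and note that $\sqrt n\,\nabla F=\nabla A/t$. Theorem \ref{Gone}, applied at $(t-xt^{3/2},u+yt^{1/2})$, gives
\[
\mathbb E_t\,e^{xV_0+y\cdot V_1}\longrightarrow\exp\left(Ax^2+x\,y\cdot\nabla A+\tfrac12\,y\cdot A''y\right).
\]
So $(V_0,V_1)$ has a centered Gaussian limit. By Lemma \ref{minor}, its characteristic function is at most $\exp(-c|y|^2-c\min(x^2,1/t))$ in modulus on the rescaled torus. The limit is therefore nonsingular, with a density $\mathcal N$. Fourier inversion as above gives, uniformly in $k$,
\[
\mathbb P_t(|\lambda|=n,\ X=k)=t^{(3+d)/2}\left(\mathcal N\big(0,t^{1/2}(k-\sqrt n\,\nabla F)\big)+o(1)\right).
\]
Conditioned on its first coordinate being $0$, the Gaussian has covariance
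\[
A''-\frac{\nabla A\,\nabla A^{\mathsf T}}{2A}=\sqrt A\,F''.
\]
Thus $F''$ is positive definite. Since $t^{1/2}=A^{1/4}n^{-1/4}$, we conclude that
\begin{equation}\label{LLT}
\mathbb P_t\big(X=k\ \big|\ |\lambda|=n\big)=n^{-d/4}\left(\mathcal N_u\Big(\frac{k-\sqrt n\,\nabla F(u)}{n^{1/4}}\Big)+o(1)\right).
\end{equation}
This again holds along convergent sequences $u_n$. Multiplying by $e^{-u\cdot k}p_{\cC}(n;u)$ proves part (2).
\end{proof}

\begin{remark}\label{gcd}
Suppose that $\cC$ satisfies only (C1) and (C2). If its parts are bounded, then its generating function is rational. Otherwise, translation shows that the gcd in (C3) has the same value $g$ for all $J\ge j_0$. By (C2), $g$ divides $jf_j$ for every member of $\cC$ and every $j>j_0$. Take $K$ divisible by $g$, and keep in $\iota(t)$ only the fillings whose size lies in a given class modulo $g$. If there are none, then $p_{\cC}(n)=0$ on that class. If there are some, the proof above, with $|x|\le\pi/g$ in Lemma \ref{minor}, gives \eqref{HRformula} on that class.
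\end{remark}

\section{Evaluating $\theta$ and $\ell$}\label{evaluating}

When there is one phase, $\theta$ can be computed from \eqref{theta} and Theorem \ref{Gone}. For instance, if the multiplicities are bounded, then $\mu$, $\omega_0$, $B(0)$, and all $\tau_a$ vanish, and so $\theta=3/4$.

\begin{proof}[Proof of Theorem \ref{euler}]
Both classes have one phase, and $\theta=3/4$ for $\cD$ by the preceding observation. For $\cO$ take $m=2$. Every edge has at most one large letter, and every state leads to the critical cycles along edges with exactly one. Hence $\mu=1$, all $\tau_a$ vanish, and $\omega_0=-j_1$. The large letter is the first one in its block, so $T(0,\varepsilon)=\frac2{2+\varepsilon}P(0)$ and $\beta(0)=-1/2$. This gives $\omega=0$ and $\theta=3/4$.

We next check nondegeneracy. If $\lambda_1\ge\dots\ge\lambda_l$ are the parts of $\lambda$ and $b_i=\lambda_i+l-i$, then the hook numbers in row $i$ are $1,\dots,b_i$ with the numbers $b_i-b_{i'}$ for $i'>i$ removed. So if all parts exceed $h$,
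\[
\nu_h(\lambda)=l-\#\{i<i':b_i-b_{i'}=h\}.
\]
Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, let $\mathbf e$ be their sum, and let $a$ be large. The partition $(a)$ has vector $(a,\mathbf e)$, and $X(a+h-1,a)=2\mathbf e-e_h$.

For $\cD$, one-part partitions generate $(1,0)$ and $(0,\mathbf e)$. Two-part partitions then give $(0,e_h)$ for $h\ge2$, and hence also $(0,e_1)$. For $\cO$, take $a$ odd. One-part partitions generate $(2,0)$ and $(1,\mathbf e)$, and two-part partitions give $(0,e_h)$ for odd $h$. For even $h$ we have
\[
X(a+h-2,a,a)=3\mathbf e-e_1-e_{h-1}-e_h,
\]
which gives $(0,e_h)$. We then obtain $(1,0)$ as well. This proves (1).

For (2), let $F_{\cO}$ and $F_{\cD}$ be the functions $F$ for the single statistic $\nu_h$. They are positive and nondecreasing, with positive second derivatives, so their first derivatives are positive. By \eqref{bias} and Theorem \ref{distribution} (1), $F_{\cO}'(0)>F_{\cD}'(0)$. Hence
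\[
\Lambda(u):=F_{\cO}(-u)+F_{\cD}(u)-F_{\cO}(0)-F_{\cD}(0)
\]
is strictly convex, satisfies $\Lambda'(0)<0$, and tends to infinity with $u$. It attains a minimum $-c_h<0$ at some $u_*>0$.

Put $Y:=\nu_h(\lambda')-\nu_h(\lambda)$, and let $\mathbb P_*$ be the law of the pair reweighted by $e^{u_*Y}$. Then
\[
\mathbb P(Y\ge0)=\mathbb E\,e^{u_*Y}\sum_{k\ge0}e^{-u_*k}\,\mathbb P_*(Y=k).
\]
Since $\theta=3/4$ throughout, $\mathbb Ee^{u_*Y}\sim ce^{-c_h\sqrt n}$. Under $\mathbb P_*$ the two hook counts are independent and satisfy \eqref{LLT}. Their centers agree, because $\Lambda'(u_*)=0$. By convolution, $n^{1/4}\mathbb P_*(Y=k)$ is uniformly bounded and tends to $(2\pi\Lambda''(u_*))^{-1/2}$ for each $k$. Summing over $k$ proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} (1)]
Take $m=r=2$, $K=1$, $j_0=0$, and $j_1=1$. The states are $00$, $10$, and $01$, and every transition except $10\to10$ is allowed. With $x=e^{-2s}$ we find
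\[
\rho=\frac1{1-x}\cdot\frac{1+\sqrt{1+4x}}2.
\]
The logarithms of these two factors have integrals $\pi^2/6$ and $\pi^2/15$ against $dx/x$ on $(0,1)$; the second is the Rogers--Ramanujan constant. So $A=7\pi^2/60$.

The critical cycles are those that avoid $00$, and there is one phase. As for $\cO$, we have $\mu=1$, $\tau_a=0$, and $\omega_0=-1$. On the states $10$ and $01$, the chain $P(0)$ is the stochastic normalization of the symmetric matrix $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Its stationary law is proportional to the squares of the entries of the Perron vector, so $10$ has stationary probability $p=(5-\sqrt5)/10$. The ratio $T(0,\varepsilon)_{ab}/P(0)_{ab}$ is $2/(2+\varepsilon)$ for $b=10$ and $1/(1+\varepsilon)$ for $b=01$. Therefore
\[
\beta(0)=-1+\frac p2,\qquad\omega=\frac{1-p}2,\qquad\theta=1-\frac p4=\frac{35+\sqrt5}{40}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} (2)]
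By Theorem \ref{Ggeneral} and \eqref{theta}, it suffices to show that $G(t)\asymp t^{1/4}\log(1/t)\,e^{A/t}$. Take $m=4$. We need only two states, which record whether the previous block contains a part congruent to $1$ or $2$ modulo $4$. Then \eqref{product} holds with $j_1=1$ and
\[
M(jt,t)=\begin{pmatrix}H_j&L_j-1\\1&L_j-1\end{pmatrix},
\]
where
\[
L_j:=\prod_{i=1,2}\frac1{1-e^{-(4j+i)t}},\qquad H_j:=\prod_{i=3,4}\frac1{1-e^{-(4j+i)t}}.
\]
This matrix is made of edge weights of the form used in Section \ref{GF} and satisfies Lemma \ref{primitive}. Thus Propositions \ref{factor}, \ref{EM}, and \ref{outer} apply to it.

With $w=1-e^{-4s}$, we compute
\[
\rho=w^{-2}(1+w+O(w^2)),\qquad\psi=(1,\ w+O(w^2))^{\mathsf T}.
\]
Both off-diagonal entries of $P(s)$ are $w+O(w^2)$. Hence $\mu=2$, $\gamma_*=1$, and $\varpi(0)=(\frac12,\frac12)$. Also $B(0)=\diag(-\frac74,\frac14)$, so $\beta(0)=-\frac34$. Let $J=\lceil C_1t^{-1/2}\rceil$ with $C_1$ a large constant. Then
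\begin{equation}\label{reduction}
G(t)\asymp t\,e^{A/t}\cdot t^{3/8}\cdot y_J\one.
\end{equation}

Write the row of total weights of the blocks $0,\dots,j-1$ as $H_0\cdots H_{j-1}(a_j,jb_j)$. Then $a_1=1$ and $b_1\asymp1$. For $1\le j\le J$ we have
\[
a_{j+1}=a_j+\frac{jb_j}{H_j},\qquad b_{j+1}=\Big(b_j+\frac{a_j}j\Big)e^{O(j^{-2}+jt)},\qquad\frac1{H_j}\ll j^2t^2.
\]
The errors in the exponent have bounded sum. Since $a_j\ge1$, we get $b_J\gg\log J$. For the upper bound, put $b_j^*=\max_{i\le j}b_i$. Then $a_j\le1+Ct^2j^4b_j^*$, and so
\[
b^*_{j+1}\le\big((1+Ct^2j^3)b_j^*+1/j\big)e^{C(j^{-2}+jt)}.
\]
As $\sum_{j\le J}t^2j^3=O(1)$, both $b_J$ and $a_J$ are $O(\log J)$. Finally, $H_0\asymp t^{-2}$ and $H_j/\rho(jt)=\exp(-\frac7{4j}+O(j^{-2}+jt))$. Therefore
\[
y_J\one\asymp t^{-2}J^{-7/4}\big(a_J+J^2t\,b_J\big)\asymp t^{-9/8}\log(1/t).
\]
Together with \eqref{reduction}, this gives the required estimate.
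\end{proof}

\section{Final Remarks}\label{final}

\subsection{Variances of hook numbers}

The covariances in Theorem \ref{distribution} are found by differentiating $\log\rho$ under the integral sign. For example, take $X=\nu_2$. For $\cO$ we have $\rho=1+e^ux+e^{2u}x^2/(1-x)$ with $x=e^{-2s}$. For $\cD$ we have $\rho(\rho-1-x)=x(e^u-1)$ with $x=e^{-s}$. The pair $(A'(0),A''(0))$ equals $(\frac34,\frac{13}{24})$ in the first case and $(\frac12,\frac14)$ in the second. The first entries agree with the constants in \cite{BBCFW,CDH}, and the variances of $\nu_2$ on $\cO(n)$ and $\cD(n)$ are asymptotic to
\[
\frac{2\sqrt{3n}}\pi\left(\frac{13}{24}-\frac{27}{8\pi^2}\right)\qquad\text{and}\qquad\frac{2\sqrt{3n}}\pi\left(\frac14-\frac3{2\pi^2}\right).
\]

\subsection{Open problems and questions}

Theorem \ref{main} needs no assumption on phases, but Theorem \ref{distribution} does. In the class $\mathcal B$, let $X$ count the blocks that contain a part congruent to $1$ or $2$ modulo $4$. With $w=1-e^{-4s}$ and $W=e^u(1-w^2)$, we have
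\[
w^2\rho=\frac{1+W}2+\sqrt{\frac{(1-W)^2}4+Ww^2}.
\]
At $u=0$ this gives $\partial_u^2\log\rho\sim1/(4w)$ as $s\to0$, which is not integrable. Since $\log\rho$ is convex in $u$, Fatou's lemma shows that $A$ is not twice differentiable at $0$. We leave open the problem of classifying the limit laws of local statistics when there are several phases.

Our hook lengths are fixed, and we do not know the limit law of $\nu_h$ in a general local class when $h$ grows with $n$. It is also natural to ask which pairs $(\theta,\ell)$ occur in Theorem \ref{main}, and when the constant $C$ has a closed form, as it does in \cite{KR}.

\begin{thebibliography}{99}

\bibitem{Andrews} G. E. Andrews. \emph{The Theory of Partitions}. Cambridge University Press (1998).

\bibitem{A} G. E. Andrews. \emph{Partitions with short sequences and mock theta functions}. Proc. Natl. Acad. Sci. USA {\bf 102}, 4666--4671 (2005).

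\bibitem{BD} L. B\'aez-Duarte. \emph{Hardy--Ramanujan's asymptotic formula for partitions and the central limit theorem}. Adv. Math. {\bf 125}, 114--120 (1997).

\bibitem{BBCFW} C. Ballantine, H. Burson, W. Craig, A. Folsom, and B. Wen. \emph{Hook length biases and general linear partition inequalities}. Res. Math. Sci. {\bf 10}, 41 (2023).

\bibitem{BDG} R. Barman, A. Deb, and S. Ghorai. \emph{Inequalities and asymptotics for hook numbers in two partition functions of MacMahon and Andrews}. arXiv:2610.33791.

\bibitem{BM} K. Bringmann and K. Mahlburg. \emph{Improved bounds on metastability thresholds and probabilities for generalized bootstrap percolation}. Trans. Amer. Math. Soc. {\bf 364}, 3829--3859 (2012).

\bibitem{BMM} K. Bringmann, K. Mahlburg, and A. Mellit. \emph{Convolution bootstrap percolation models, Markov-type stochastic processes, and mock theta functions}. Int. Math. Res. Not. {\bf 2013}, 971--1013.

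\bibitem{BMN} K. Bringmann, K. Mahlburg, and K. Nataraj. \emph{Distinct parts partitions without sequences}. Electron. J. Combin. {\bf 22} (3), P3.3 (2015).

\bibitem{CKKY} H. Cho, B. Kim, E. Kim, and A. J. Yee. \emph{On the distribution of $t$-hooks of doubled distinct partitions}. arXiv:2503.12040.

\bibitem{CWSC} M. Coderch, A. S. Willsky, S. S. Sastry, and D. A. Castanon. \emph{Hierarchical aggregation of singularly perturbed finite state Markov processes}. Stochastics {\bf 8}, 259--289 (1983).

\bibitem{Cos} C. Cossaboom. \emph{Hook length biases for self-conjugate partitions and partitions with distinct odd parts}. arXiv:2406.18480.

\bibitem{CDH} W. Craig, M. L. Dawsey, and G.-N. Han. \emph{Inequalities and asymptotics for hook numbers in restricted partitions}. arXiv:2311.15013.

\bibitem{COS} W. Craig, K. Ono, and A. Singh. \emph{Distribution of hooks in self-conjugate partitions}. arXiv:2406.09059.

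\bibitem{DKKY} A. Dhar, B. Kim, E. Kim, and A. J. Yee. \emph{Inequalities for the number of $t$-hooks in two partition classes arising from sum-product identities}. arXiv:2603.01112.

\bibitem{EL} P. Erd\H{o}s and J. Lehner. \emph{The distribution of the number of summands in the partitions of a positive integer}. Duke Math. J. {\bf 8}, 335--345 (1941).

\bibitem{Fr} B. Fristedt. \emph{The structure of random partitions of large integers}. Trans. Amer. Math. Soc. {\bf 337}, 703--735 (1993).

\bibitem{GOT} M. Griffin, K. Ono, and W.-L. Tsai. \emph{Distributions of hook lengths in integer partitions}. arXiv:2201.06630.

\bibitem{H} G.-N. Han. \emph{The Nekrasov--Okounkov hook length formula: refinement, elementary proof, extension and applications}. Ann. Inst. Fourier {\bf 60}, 1--29 (2010).

\bibitem{HR} G. H. Hardy and S. Ramanujan. \emph{Asymptotic formulae in combinatory analysis}. Proc. London Math. Soc. (2) {\bf 17}, 75--115 (1918).

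\bibitem{HLR} A. E. Holroyd, T. M. Liggett, and D. Romik. \emph{Integrals, partitions, and cellular automata}. Trans. Amer. Math. Soc. {\bf 356}, 3349--3368 (2004).

\bibitem{Hw} H.-K. Hwang. \emph{Limit theorems for the number of summands in integer partitions}. J. Combin. Theory Ser. A {\bf 96}, 89--126 (2001).

\bibitem{KR} D. M. Kane and R. C. Rhoades. \emph{A proof of Andrews' conjecture on partitions with no short sequences}. Forum Math. Sigma {\bf 7}, e17 (2019).

\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer (1966).

\bibitem{Kim} E. Kim. \emph{Inequalities and asymptotics for hook lengths in $\ell$-regular partitions and $\ell$-distinct partitions}. arXiv:2501.10916.

\bibitem{M} G. Meinardus. \emph{Asymptotische Aussagen \"uber Partitionen}. Math. Z. {\bf 59}, 388--398 (1954).

\bibitem{NO} N. A. Nekrasov and A. Okounkov. \emph{Seiberg--Witten theory and random partitions}. In \emph{The Unity of Mathematics}, Progr. Math. {\bf 244}, 525--596. Birkh\"auser (2006).

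\bibitem{W} W. Wasow. \emph{Asymptotic Expansions for Ordinary Differential Equations}. Interscience (1965).

\end{thebibliography}
\end{document}
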